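\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\les}{\lesssim}
\newcommand{\HH}{\mathcal{H}^{1}_{\infty}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\norm}[1]{\left\| #1\right\|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The prescribed Jacobian equation]
{The prescribed Jacobian equation with densities in critical spaces: existence and non-existence results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a density of mean one which is bounded away from zero and infinity and lies in a critical Sobolev space $W^{\sigma,p}$, $\sigma p=n$, is the Jacobian of a bi-Lipschitz map fixing the boundary. If the density is continuous and the domain is $C^1$, the map can be taken to be a $C^1$ diffeomorphism. No smallness is required. This settles the borderline case between the existence theorems of Dacorogna--Moser and Ye and the counterexamples of Burago--Kleiner and McMullen. We work in a larger scale of dilation invariant spaces of Morrey type, in which we find the exact threshold for solvability. The main tool is a capacitary criterion for the existence of Lipschitz solutions to the divergence equation.
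\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the prescribed Jacobian equation in a bounded, connected Lipschitz domain $\Omega\subset\RR^n$, $n\geq 2$:
\begin{equation}\label{Jac}
\left\{\begin{array}{rcll}
\det\nabla\phi&=&f \quad&\text{a.e. in }\Omega,\\
\phi(x)&=&x \quad&\text{on }\partial\Omega.
\end{array}\right.
\end{equation}
The density $f>0$ is given, and the unknown $\phi$ is a homeomorphism of $\overline\Omega$. A bi-Lipschitz solution can exist only if
$$\log f\in L^\infty(\Omega)\qquad\text{and}\qquad \int_\Omega f\,dx=|\Omega|,$$
and we call such densities {\it admissible}. We ask how much smoothness of an admissible density guarantees a bi-Lipschitz solution, or a $C^1$ solution.

Let us recall what is known. The smooth theory goes back to J. Moser \cite{Mo}. In 1990, B. Dacorogna and J. Moser \cite{DM} showed that in smooth domains a $C^{\alpha}$ density, $0<\alpha<1$, admits a $C^{1,\alpha}$ solution, and they asked about $C^1$ solutions for continuous densities. D. Ye \cite{Ye} then obtained $W^{m+1,p}$ solutions for densities in $W^{m,p}$ when $m\geq1$ and $\max\{1,n/m\}<p<\infty$. Such densities are again H\"older continuous. For densities that are only continuous or bounded, T. Rivi\`ere and D. Ye \cite{RY} constructed H\"older continuous solutions.

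In the opposite direction, D. Burago and B. Kleiner \cite{BK} and C. McMullen \cite{Mc} discovered in 1998 that some admissible densities, even continuous ones, are not Jacobians of bi-Lipschitz maps. McMullen also showed that the linearization of \eqref{Jac},
\begin{equation}\label{div}
\dv v=g,
\end{equation}
may have no Lipschitz solution for bounded $g$. These negative results have been strengthened in \cite{Vi, DKK, Ta}. Lipschitz maps are available for some relaxed problems, namely the Jacobian inequality in the plane \cite{FK} and a Lusin type problem for singular measures \cite{DeM}.

Both the equation and the Lipschitz constant are preserved by the scaling $(\phi,f)\mapsto(\lambda^{-1}\phi(\lambda\,\cdot),f(\lambda\,\cdot))$. The borderline spaces for $f$ are therefore those with a dilation invariant seminorm, such as $W^{1,n}$ and, more generally, $W^{\sigma,p}$ with $\sigma p=n$. As far as we know, solvability in these spaces has remained open. It cannot be reached through a modulus of continuity, since a bounded function in $W^{1,n}$ may have essential oscillation one on every ball. The classical solution of \eqref{div} is of no use either. For example, a compactly supported $g$ which is smooth away from the origin and equals $x_1x_2|x|^{-2}/\log|x|$ near it is continuous and belongs to $W^{1,n}$, while $\nabla\Delta^{-1}g$ is not Lipschitz.

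We treat all these spaces at once by means of a larger scale. For $1\leq q<\infty$ and $s\geq0$, let $\NN^{q,s}(\Omega)$ consist of the functions for which
\begin{equation}\label{seminorm}
[f]_{q,s}=\sup\Bigg\{r^{-s}t^{s-2n}\iint\limits_{\substack{x,y\in\Omega\cap B\\ |x-y|<t}}|f(x)-f(y)|^q\,dxdy\Bigg\}^{1/q}<+\infty.
\end{equation}
The supremum is over all balls $B\subset\RR^n$, of radius $r$, and all $0<t\leq r$. Roughly speaking, in a ball of radius $r$ there are at most $C(r/t)^s$ cubes of size $t$ on which $f$ oscillates by a definite amount. These spaces increase with $s$. From the definition and the Sobolev embedding theorem one has
\begin{equation}\label{embed}
W^{\sigma,p}(\Omega)\subset W^{n/q,\,q}(\Omega)\subset\NN^{q,0}(\Omega),\qquad \sigma p\geq n,\quad q>\max\{n,p\}.
\end{equation}
The H\"older spaces and the Besov spaces $B^{n/p}_{p,\infty}$, $p<\infty$, are also contained in $\NN^{q,0}$ for large $q$. Next, let $\mathcal M^p$ be the Morrey space with norm
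$$\norm{h}_{\mathcal M^p}=\sup_{x\in\RR^n,\,r>0}\Big(r^{p-n}\int_{B(x,r)}|h|^p\,dy\Big)^{1/p}.$$
Integration along segments shows that $\nabla f\in\mathcal M^p$ implies $f\in\NN^{p,\,n-p}$ for $1\leq p\leq n$.

Our main result reads as follows. Throughout we write
$$\LL(a,b)=a\log(2+b/a),\qquad a>0,\ b\geq0.$$

\begin{theorem}\label{main}
Let $1\leq q<\infty$ and $0\leq s<1$. For every admissible $f\in\NN^{q,s}(\Omega)$, problem \eqref{Jac} has a bi-Lipschitz solution $\phi$. If $\norm{\log f}_{L^\infty}\leq a$ and $[\log f]_{q,s}\leq b$, then its bi-Lipschitz constant $L$ satisfies
$$\log L\leq Ce^{Ca}\LL(a,b),\qquad C=C(\Omega,q,s).$$
If in addition $\partial\Omega$ is of class $C^1$ and $f\in C(\overline\Omega)$, then $\phi$ can be chosen to be a $C^1$ diffeomorphism of $\overline\Omega$.
\end{theorem}

In particular, it is enough that $\nabla f\in\mathcal M^p$ for some $p>n-1$, which includes the case $\nabla f\in L^{n,\infty}$. For $f\in W^{1,n}$ one can also gain a full derivative, which gives the endpoint $m=1$, $p=n$ of Ye's theorem.

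\begin{theorem}\label{second}
Let $\partial\Omega$ be smooth. Problem \eqref{Jac} has a bi-Lipschitz solution in $W^{2,n}(\Omega)$ if and only if $f$ is admissible and belongs to $W^{1,n}(\Omega)$.
\end{theorem}

The next result shows that the restriction $s<1$ cannot be relaxed.

\begin{theorem}\label{counter}
There is a continuous function $f:\RR^n\to[1,2]$, with $f-1$ compactly supported, such that $\det\nabla\phi=f$ has no Lipschitz solution in any neighborhood of the origin, and
\begin{itemize}
\item[\textup{(i)}] $f\in\NN^{q,1}(\RR^n)$ for all $q>n-1$;
\item[\textup{(ii)}] $\nabla f\in\mathcal M^p$ for all $1\leq p<n-1$;
\item[\textup{(iii)}] $f-1\in W^{\sigma,p}(\RR^n)$ for all $\sigma>0$ and $p\geq1$ with $\sigma p<n$.
\end{itemize}
\end{theorem}

After a translation and multiplication by a constant, this density is admissible in $\Omega$. In view of \eqref{embed}, we obtain a complete answer in two scales of spaces.

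\begin{corollary}
Let $\sigma>0$, $1\leq p<\infty$, $n-1<q<\infty$, and $s\geq0$. Problem \eqref{Jac} has a bi-Lipschitz solution for every admissible $f\in W^{\sigma,p}(\Omega)$ if and only if $\sigma p\geq n$, and for every admissible $f\in\NN^{q,s}(\Omega)$ if and only if $s<1$. In $C^1$ domains the same is true for densities in $C(\overline\Omega)$ and $C^1$ diffeomorphisms.
\end{corollary}

\begin{remark}
Among the conditions $\nabla f\in\mathcal M^p$, the single case $p=n-1$ is left undecided. We also do not attempt to describe all bi-Lipschitz Jacobians, which need not have any smoothness.
\end{remark}

Theorem \ref{main} rests on a criterion for \eqref{div} in terms of the one-dimensional Hausdorff capacity
$$\HH(E)=\inf\Big\{\sum_i r_i: E\subset\bigcup_iB(x_i,r_i)\Big\}.$$
For $g\in L^1_{\rm loc}(\RR^n)$ we define the mean oscillation and its Dini integral by
\begin{gather*}
\omega_g(x,t)=\frac1{|B(x,t)|^2}\int_{B(x,t)}\int_{B(x,t)}|g(y)-g(z)|\,dydz,\\
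{\bf D}_rg(x)=\int_0^r\omega_g(x,t)\frac{dt}{t}.
\end{gather*}
Let $[g]_*$ be the infimum of all $\lambda>0$ such that
\begin{equation}\label{cap}
\HH\big(\{x\in B:{\bf D}_rg(x)>k\lambda\}\big)\leq2^{-k}r
\end{equation}
for every ball $B$, of radius $r$, and every integer $k\geq1$. Thus the Dini integral is allowed to be large, or infinite, on sets of small capacity.

\begin{theorem}\label{linear}
Let $g\in L^\infty(\RR^n)$ have zero integral and vanish outside a ball $B$, and let $[g]_*<\infty$. Then \eqref{div} has a Lipschitz solution $v$ which vanishes outside $5B$ and satisfies
$$\norm{\nabla v}_{L^\infty}\leq C(n)\big(\norm{g}_{L^\infty}+[g]_*\big).$$
\end{theorem}

To prove this we split a solution of \eqref{div} into smooth pieces, one for each scale and location. The traces of their gradients add up to the bounded function $g$, so only the trace-free parts can accumulate. We suppress the trace-free part of each piece on the set where the finer pieces are large. That set has small capacity and hence small projections on all lines, and this allows us to use shear flows, which leave the divergence unchanged. For $g\in\NN^{q,s}$ with $s<1$, the resulting bound grows only logarithmically in $[g]_{q,s}$. It resembles the inequality of H. Brezis and S. Wainger \cite{BW}, but the norm under the logarithm is critical. This slow growth is what lets us treat large densities.

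The idea of suppressing coarse pieces where finer ones are large comes from the work of J. Bourgain and H. Brezis \cite{BB1, BB2} on bounded solutions of divergence and Hodge systems. Localized shears are a standard device in convex integration; see \cite{MS}. We pass from \eqref{div} to \eqref{Jac} by a discrete form of Moser's flow, as was done for quasiconformal Jacobians in \cite{BHS}. Theorem \ref{second} is proved separately, from an approximation theorem in \cite{BB2}, and its linear step is close to a dual form of the estimates for cocanceling operators in \cite{VS}. Theorem \ref{counter} is an adaptation of the stretching argument of \cite{BK, Mc}.

The paper is arranged as follows. In Section \ref{sec2} we compare the two quantities $[\,\cdot\,]_*$ and $[\,\cdot\,]_{q,s}$ and recall a decomposition of functions on $\Omega$. The divergence equation is studied in Section \ref{sec3}, and the results are applied in Section \ref{sec4} to prove Theorem \ref{main}. Theorems \ref{second} and \ref{counter} are proved in Sections \ref{sec5} and \ref{sec6}.

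\section{Preliminaries}\label{sec2}

Balls are open, $B_r=B(0,r)$, and $\lambda B$ is the concentric dilate of $B$. We write $X\les Y$ if $X\leq CY$ with $C$ depending only on $n$, $\Omega$, and the exponents involved. Matrices carry the Hilbert--Schmidt norm, $(\nabla v)_{jk}=\partial_kv_j$, and
$$\nabla^\circ v=\nabla v-\tfrac1n(\dv v)I.$$
By $\Lip_0(\Omega)$ we denote the Lipschitz vector fields on $\RR^n$ that vanish outside $\Omega$. We fix a radial function $0\leq\eta\in C_0^\infty(B_1)$ of integral one and put $\eta_t=t^{-n}\eta(\cdot/t)$. The function $\LL$ is nondecreasing in each variable, and $\LL(a,b)\to0$ as $a\to0$.

If $|g|\leq a$ and $q'\geq q$, then
$$[g]_{q',s}\leq(2a)^{1-q/q'}[g]_{q,s}^{q/q'}\leq 2a+[g]_{q,s}.$$
Hence it suffices to prove Theorem \ref{main} for $q\geq n$. In Sections \ref{sec2}--\ref{sec4} we fix $q\geq n$ and $0\leq s<1$. We write $[g]_\Omega$ for the seminorm \eqref{seminorm} and $[g]$ for the same seminorm on $\RR^n$. The latter is invariant under translations and dilations, so that $[\eta_t*g]\leq[g]$ by Minkowski's inequality.

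\begin{lemma}\label{elem}
{\rm (i)} If $\theta$ is Lipschitz and vanishes outside a ball of radius $\rho$, then $[\theta]\les\norm{\theta}_{L^\infty}+\rho\norm{\nabla\theta}_{L^\infty}$.

{\rm (ii)} If $\chi\in C_0^\infty(\Omega)$ and $0\leq\chi\leq1$, then $[\chi g]\leq[g]_\Omega+\norm{g}_{L^\infty}[\chi]$.

{\rm (iii)} If $\phi$ is an $L$-bi-Lipschitz homeomorphism of $\RR^n$ with $\phi(\Omega)=\Omega$, then $[g\circ\phi^{-1}]_\Omega\leq L^4[g]_\Omega$.
\end{lemma}

\begin{proof}
If the right-hand side in (i) equals one, then the double integral in \eqref{seminorm} is at most $C\rho^nt^n\min\{1,t/\rho\}^q\leq Ct^{2n}$, because $q\geq n$. For (ii) we use
$$|\chi g(x)-\chi g(y)|\leq|g(x)-g(y)|+\norm{g}_{L^\infty}|\chi(x)-\chi(y)|,$$
where the first term can be dropped unless both points lie in $\Omega$. In (iii), a change of variables produces a factor $L^{2n}$ and replaces $r,t$ by $Lr,Lt$. This gives the constant $L^{4n/q}\leq L^4$.
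\end{proof}

The following lemma is the only place where the assumption $s<1$ enters.

\begin{lemma}\label{log}
If $\norm{g}_{L^\infty(\RR^n)}\leq a$ and $[g]\leq b$, then $[g]_*\les\LL(a,b)$.
\end{lemma}

\begin{proof}
We may assume that $a=1$ and verify \eqref{cap} for a ball $B$ of radius one. Put $A=2+b$ and $\tau=(1-s)/2$. For $j\geq0$ let $Z_j$ be a maximal $2^{-j}$-separated subset of $B$. The balls $B(z,2^{1-j})$, $z\in Z_j$, have bounded overlap. By Jensen's inequality and \eqref{seminorm}, applied to $4B$ and $t=2^{2-j}$,
$$\sum_{z\in Z_j}\omega_g(z,2^{1-j})^q\les A^q2^{js}.$$
Let $U_j$ be the union of the balls $B(z,2^{-j})$, $z\in Z_j$, for which $\omega_g(z,2^{1-j})>2^{-\tau j/q}$. There are at most $CA^q2^{j(s+\tau)}$ of them, so $\HH(U_j)\les A^q2^{-\tau j}$.

Every $x\in B$ lies in some $B(z,2^{-j})$ with $z\in Z_j$, and then $\omega_g(x,t)\les\omega_g(z,2^{1-j})$ for $2^{-j-1}\leq t\leq2^{-j}$. Also $\omega_g\leq2$ everywhere. For each integer $J\geq1$ it follows that
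$${\bf D}_1g\leq2J+C\quad\text{on }B\setminus\bigcup_{j\geq J}U_j,\qquad \HH\Big(\bigcup_{j\geq J}U_j\Big)\leq CA^q2^{-\tau J}.$$
Given $k\geq1$, the last quantity is at most $2^{-k}$ for some $J\les k+\log A$. For this $J$ we have $2J+C\les k\log A$, as required.
\end{proof}

We next fix a Whitney covering of $\Omega$. Let $d(x)={\rm dist}(x,\partial\Omega)$. There are balls $B^j=B(x_j,r_j)$, $j\geq0$, with $r_j=d(x_j)/100$, such that the balls $\frac12B^j$ cover $\Omega$, while the balls $50B^j$ have bounded overlap and are locally finite in $\Omega$. If $B^k$ meets $B^j$, then $B^k\subset4B^j$. Let $\chi_j\in C_0^\infty(B^j)$ be a non-negative partition of unity with $|\nabla^m\chi_j|\les r_j^{-m}$ for $m\leq2$.

Since $\Omega$ is a Lipschitz domain, each $x_i$ can be joined to $x_0$ by a curve whose points $y$ satisfy $|y-x_i|\les d(y)$. From the balls that meet this curve we select a chain of distinct balls $B^0=B^{i_0},\dots,B^{i_m}=B^i$ in which consecutive balls intersect. Then $B^i\subset KB^{i_l}$ for all $l$, where $K=K(\Omega)$. This leads to the following known decomposition; cf. \cite{DRS}.

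\begin{lemma}\label{whitney}
Let $h\in L^\infty(\Omega)$ have zero integral. Then $h=\sum_jh_j$, where each $h_j=\chi_jh+\theta_j$ has zero integral, $\theta_j\in C_0^\infty(4B^j)$, and
$$|\theta_j|+r_j|\nabla\theta_j|\les r_j^{-n}\int_{\Omega\cap KB^j}|h|\,dx.$$
\end{lemma}

\begin{proof}
Let $m_i=\int\chi_ih\,dx$ and $\eta^i=\eta_{r_i}(\cdot-x_i)$. Since $\sum m_i=0$, telescoping along the chains gives
$$\sum_im_i\eta^i=\sum_im_i(\eta^i-\eta^0)=\sum_{j,k}\mu_{jk}(\eta^j-\eta^k).$$
Here $\mu_{jk}$ is the sum of those $m_i$ in whose chain $B^k$ is immediately followed by $B^j$. The rearrangement is justified by local finiteness and by $\sum|m_i|<\infty$. We have $\mu_{jk}=0$ unless $B^k$ meets $B^j$, and both $|m_j|$ and $|\mu_{jk}|$ are at most $\int_{\Omega\cap KB^j}|h|\,dx$. It remains to take $\theta_j=-m_j\eta^j+\sum_k\mu_{jk}(\eta^j-\eta^k)$.
\end{proof}

\section{Lipschitz Solutions of the Divergence Equation}\label{sec3}

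In this section we prove Theorem \ref{linear} and then solve \eqref{div} in $\Omega$ with zero boundary values.

The trace-free matrices are spanned by $e_j\otimes e_k$ and $(e_j-e_k)\otimes(e_j+e_k)$, $j\neq k$. Hence they have a basis of the form $\xi_i\otimes\nu_i$, $1\leq i\leq n^2-1$, where $\xi_i$ and $\nu_i$ are orthogonal unit vectors. For a scalar function $\Theta$ we put
\begin{equation}\label{shear}
S_i\Theta=(\partial_{\nu_i}\Theta)\,\xi_i-(\partial_{\xi_i}\Theta)\,\nu_i.
\end{equation}
This vector field is always divergence free. We use it to suppress the trace-free part of a gradient on sets of small capacity.

\begin{lemma}\label{key}
There is $\epsilon=\epsilon(n)\in(0,1)$ with the following property. Let $v\in C_0^\infty(B_1;\RR^n)$ satisfy $|\nabla v|+|\nabla^2v|\leq1$, and let $E_1\supset E_2\supset\cdots$ be sets with $\HH(E_k)<\epsilon^k$. Then there is a Lipschitz field $w$ supported in $B_2$ such that $\dv w=\dv v$ and
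$$|\nabla^\circ w|\leq C(n)2^{-k}\quad\text{a.e. on }E_k,\qquad k\geq0,$$
where $E_0=\RR^n$.
\end{lemma}

\begin{proof}
Let $M_0=\nabla^\circ v$. For $k\geq1$ we shall construct divergence-free Lipschitz fields $z_k$ and trace-free matrix fields $M_k$, $N_k$, all supported in the closed ball of radius $3/2-2^{-k-1}$, such that
\begin{gather}
M_{k-1}-\nabla z_k=M_k+N_k\quad\text{a.e.},\label{step}\\
|M_k|\leq2^{-k},\qquad \Lip(M_k)\leq\Gamma^k,\label{Mk}\\
|N_k|\leq C2^{-k},\qquad N_k=0\ \text{ on }E_k.\label{Nk}
\end{gather}
The number $\Gamma=\Gamma(n)\geq1$ will be chosen below, and all the constants $C$ depend on $n$ alone. Note that \eqref{Mk} holds for $k=0$.

Suppose that $M_{k-1}$ has been constructed. Let $\ell=2^{-k-1}\Gamma^{-k}$ and write
$$\eta_\ell*M_{k-1}=\sum_ic_i\,\xi_i\otimes\nu_i.$$
Then $|M_{k-1}-\eta_\ell*M_{k-1}|\leq2^{-k-1}$, and
$$|c_i|\leq C2^{-k},\qquad|\nabla^mc_i|\leq C\Gamma^{k-1}\ell^{1-m},\quad m=1,2,3.$$
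The projection $\{\nu_i\cdot x:x\in E_k\}$ lies in an open set $U_i\subset\RR$ of measure at most $2\epsilon^k$. Define $\Psi_i\in C^{1,1}(\RR)$ by $\Psi_i''={\bf1}_{U_i}$ and $\Psi_i(0)=\Psi_i'(0)=0$. Then $|\Psi_i|+|\Psi_i'|\leq6\epsilon^k$ on $[-2,2]$. In what follows $\Psi_i$, $\Psi_i'$ and ${\bf1}_{U_i}$ are evaluated at $\nu_i\cdot x$. We set
$$z_k=\sum_iS_i(c_i\Psi_i)=\sum_i\big(c_i\Psi_i'\,\xi_i+\Psi_i\,S_ic_i\big).$$
Differentiating, we find that almost everywhere
$$\nabla z_k=\sum_ic_i{\bf1}_{U_i}\,\xi_i\otimes\nu_i+R,$$
where
$$R=\sum_i\Big(\Psi_i'\,\big(\xi_i\otimes\nabla c_i+S_ic_i\otimes\nu_i\big)+\Psi_i\,\nabla S_ic_i\Big).$$
The remainder $R$ is trace free and Lipschitz, with
$$|R|\leq C\epsilon^k\Gamma^{k-1}\ell^{-1},\qquad\Lip(R)\leq C\Gamma^{k-1}(1+\epsilon^k\ell^{-2}).$$
Now \eqref{step} and \eqref{Nk} hold with
$$N_k=\sum_ic_i(1-{\bf1}_{U_i})\,\xi_i\otimes\nu_i,\qquad M_k=M_{k-1}-\eta_\ell*M_{k-1}-R,$$
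and the supports have grown by at most $\ell\leq2^{-k-1}$.

To check \eqref{Mk}, observe that $\ell\geq(4\Gamma)^{-k}$. If $\epsilon\leq(4\Gamma)^{-2}$, we therefore have
$$\Lip(M_k)\leq C_1\Gamma^{k-1},\qquad |M_k|\leq2^{-k-1}+C_1(4\Gamma^2\epsilon)^k,$$
with $C_1=C_1(n)\geq1$. We first take $\Gamma=C_1$ and then $\epsilon=(16C_1\Gamma^2)^{-1}$. This gives \eqref{Mk} and closes the induction.

By \eqref{step}--\eqref{Nk}, $\norm{\nabla z_k}_{L^\infty}\leq C2^{-k}$. Thus $w=v-\sum_kz_k$ is Lipschitz, has the same divergence as $v$, and satisfies $\nabla^\circ w=\sum_kN_k$ a.e. The terms $N_1,\dots,N_k$ vanish on $E_k$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
By scaling we may take $B=B_1$. Put $g_j=\eta_{2^{-j}}*g$. Since $g$ has zero integral, $g_0=\dv V$, where
$$V(x)=-\int_{B_1}g(y)\,y\int_0^1\eta(x-ty)\,dt\,dy.$$
This field is supported in $B_2$, and $|\nabla V|\les\norm{g}_{L^\infty}$. Next, $\dv(x\eta_t)=-t\partial_t\eta_t$, and so
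$$g_{j+1}-g_j=\dv V_j,\qquad V_j=\int_{2^{-j-1}}^{2^{-j}}(x\eta_t)*g\,\frac{dt}{t}.$$
The kernel $x\eta_t$ is odd, so $V_j$ does not change when a constant is subtracted from $g$. It follows that for every $z\in\RR^n$,
$$|\nabla^mV_j|\les2^{j(m-1)}\omega_g(z,2^{1-j})\quad\text{on }B(z,2^{-j}),\qquad m=0,1,2.$$
We use a smooth partition of unity at scale $2^{-j}$ to write $V_j=\sum_zv_{j,z}$, where $z$ runs over the lattice $n^{-1/2}2^{-j}\mathbb Z^n$, the field $v_{j,z}$ is supported in $B(z,2^{-j})$, and
$$|\nabla v_{j,z}|+2^{-j}|\nabla^2v_{j,z}|\les\omega_g(z,2^{1-j}).$$
We keep only the nonzero terms, for which $|z|<3$.

Let us set
$$\delta_j(x)=\int_{2^{2-j}}^{2^{3-j}}\omega_g(x,t)\frac{dt}{t},\qquad T_j(x)=\sum_{i\geq j}\delta_i(x)={\bf D}_{2^{3-j}}g(x).$$
If $x\in B(z,2^{1-j})$, then $\omega_g(z,2^{1-j})\les\delta_j(x)$. Fix $\lambda>[g]_*$ and an integer $m=m(n)$ with $2^{3-m}<\epsilon$. By \eqref{cap}, the sets
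$$E_k=\{x\in B(z,2^{3-j}):T_j(x)>km\lambda\}$$
satisfy $\HH(E_k)<\epsilon^k2^{-j}$. We apply Lemma \ref{key}, rescaled to $B(z,2^{-j})$, to these sets and to $v_{j,z}$. It yields a Lipschitz field $w_{j,z}$ supported in $B(z,2^{1-j})$ with $\dv w_{j,z}=\dv v_{j,z}$ and
$$|\nabla^\circ w_{j,z}(x)|\les\delta_j(x)\,2^{-T_j(x)/(m\lambda)}\quad\text{a.e.},$$
the right-hand side being zero where $T_j(x)=\infty$.

For fixed $j$ the supports have bounded overlap. At a given point the $T_j$ are either all infinite or all finite, and in the latter case $\delta_j=T_j-T_{j+1}$. Hence the following sum either vanishes or satisfies
$$\sum_{j\geq0}\sum_z|\nabla^\circ w_{j,z}|\les\sum_{j\geq0}\int_{T_{j+1}}^{T_j}2^{-t/(m\lambda)}\,dt\les\lambda\quad\text{a.e.}$$
The fields $W_J=V+\sum_{0\leq j<J}\sum_zw_{j,z}$ vanish outside $B_5$ and have divergence $g_J$. Since $|g_J|\leq\norm{g}_{L^\infty}$, we conclude that $\norm{\nabla W_J}_{L^\infty}\les\norm{g}_{L^\infty}+\lambda$ for all $J$. A subsequence of $W_J$ converges uniformly to a solution of \eqref{div} with the same bound. Taking $\lambda=[g]_*+\norm{g}_{L^\infty}$, when $g\neq0$, completes the proof.
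\end{proof}

In the next two propositions, a modulus of continuity is called {\it controlled} if it depends only on $q$, $s$, the underlying ball or domain, the number $a$, an upper bound for $b$, and a modulus of continuity of $g$.

\begin{proposition}\label{ball}
Let $g$ have zero integral and vanish outside a ball $B$, and let $|g|\leq a$ and $[g]\leq b$. Then \eqref{div} has a Lipschitz solution which vanishes outside $6B$ and satisfies $\norm{\nabla v}_{L^\infty}\les\LL(a,b)$. If $g$ is continuous, one can require in addition that $\nabla v$ be continuous with a controlled modulus.
\end{proposition}

\begin{proof}
The first assertion follows from Theorem \ref{linear} and Lemma \ref{log}. For the second, let $B=B_1$ and let $\varpi$ be a modulus of continuity of $g$. Choose $t_i>0$ with $\sum_{i\geq0} t_i<1/10$ and $2^i\varpi(t_i)\leq2^{-i-1}a$, and define
$$g^{0}=g,\qquad g^{i+1}=g^{i}-\eta_{t_i}*g^{i}.$$
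By induction, $g^i$ has zero integral, vanishes outside $B_{11/10}$, has modulus of continuity $2^i\varpi$, and satisfies $|g^i|\leq2^{-i}a$ and $[g^i]\leq2^ib$. Theorem \ref{linear} and Lemma \ref{log} give fields $v^i$ vanishing outside $B_{11/2}$ with $\dv v^i=g^i$ and
$$\norm{\nabla v^i}_{L^\infty}\les\LL(2^{-i}a,2^ib)\leq(2i+1)2^{-i}\LL(a,b).$$
The series $v=\sum_i\eta_{t_i}*v^i$ converges in $C^1$, and its divergence is $\sum_i(g^i-g^{i+1})=g$. Finally,
$$|\nabla v(x)-\nabla v(y)|\les\LL(a,b)\sum_i(2i+1)2^{-i}\min\{1,|x-y|/t_i\},$$
and this modulus is controlled.
\end{proof}

\begin{proposition}\label{domain}
Let $g$ have zero integral over $\Omega$, and let $|g|\leq a$ and $[g]_\Omega\leq b$. Then there is $v\in\Lip_0(\Omega)$ such that
$$\dv v=g\ \text{ in }\Omega,\qquad\norm{\nabla v}_{L^\infty}\les\LL(a,b).$$
If $\partial\Omega$ is $C^1$ and $g\in C(\overline\Omega)$, one can require in addition that $\nabla v$ be uniformly continuous on $\Omega$ with a controlled modulus.
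\end{proposition}

\begin{proof}
Decompose $h=g$ as in Lemma \ref{whitney}. By Lemma \ref{elem},
\begin{equation}\label{pieces}
|h_j|\les a,\qquad[h_j]\les a+b.
\end{equation}
Proposition \ref{ball} gives fields $v_j$ vanishing outside $24B^j$ with $\dv v_j=h_j$ and $\norm{\nabla v_j}_{L^\infty}\les\LL(a,b)$. By bounded overlap, the partial sums of $v=\sum_jv_j$ obey the same bound. This proves the first assertion.

In the continuous case we first remove the boundary values of $g$. Let ${\bf n}$ be the unit normal and $G=g\,{\bf n}\otimes{\bf n}$ on $\partial\Omega$. Let $p_j\in\partial\Omega$ be a point nearest to $x_j$, and put
$$P_j(x)=G(p_j)(x-p_j),\qquad Y=\sum_j\chi_jP_j.$$
Then $|\nabla^mY|\les a\,d^{1-m}$ in $\Omega$ for $m=0,1,2$. In particular, $Y\in\Lip_0(\Omega)$. As $\partial\Omega$ is $C^1$, we have ${\bf n}(p)\cdot(p'-p)=o(|p'-p|)$ uniformly for $p,p'\in\partial\Omega$. Hence for $x\in B^j\cap B^k$,
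$$P_j(x)-P_k(x)=(G(p_j)-G(p_k))(x-p_k)+G(p_j)(p_k-p_j)=o(d(x))$$
as $d(x)\to0$. Consequently, on $B^k$,
$$\nabla Y=\sum_j\chi_jG(p_j)+\sum_j(P_j-P_k)\otimes\nabla\chi_j=G(p_k)+o(1),$$
where the rate depends only on $\Omega$, $a$, and the modulus of $g$. Together with the bound on $\nabla^2Y$, this shows that $\nabla Y$ has a controlled modulus on $\Omega$ and has boundary values $G$.

Thus $h=g-\dv Y$ has zero integral, has a controlled modulus, and vanishes on $\partial\Omega$. Its pieces $h_j$ still satisfy \eqref{pieces}, because $[\chi_j\dv Y]\les a$ by Lemma \ref{elem}(i). Moreover, $|h_j|\leq a_j$, where $0<a_j\les a$ and $a_j\to0$ as $r_j\to0$, and the numbers $a_j$ depend only on $\Omega$, $a$, and the modulus of $g$. The second part of Proposition \ref{ball}, with $a_j$ in place of $a$, gives $C^1$ fields $v_j$ with $\dv v_j=h_j$ and
$$\norm{\nabla v_j}_{L^\infty}\les\LL\big(a_j,C(a+b)\big).$$
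These bounds are $\les\LL(a,b)$ and tend to zero with $r_j$. Therefore $\sum_j\nabla v_j$ has a controlled modulus on each compact subset of $\Omega$ and tends to zero at $\partial\Omega$ at a controlled rate. The field $v=Y+\sum_jv_j$ has all the required properties.
\end{proof}

\section{The Prescribed Jacobian Equation}\label{sec4}

We now obtain solutions of \eqref{Jac} by composing many maps close to the identity. Let $u\in L^\infty(\Omega)$ and let $N$ be a positive integer. Starting from $\phi_0={\rm id}$, consider for $0\leq k<N$ the scheme
\begin{equation}\label{scheme}
\begin{gathered}
v_k\in\Lip_0(\Omega),\qquad\dv v_k=u\circ\phi_k^{-1}-c_k\ \text{ in }\Omega,\\
\phi_{k+1}=({\rm id}+N^{-1}v_k)\circ\phi_k,
\end{gathered}
\end{equation}
where $c_k$ is the mean of $u\circ\phi_k^{-1}$ over $\Omega$. If $\norm{\nabla v_k}_{L^\infty}\leq N/2$, then ${\rm id}+N^{-1}v_k$ is a bi-Lipschitz homeomorphism of $\RR^n$. It fixes the complement of $\Omega$ and so maps $\Omega$ onto itself. In that case the bi-Lipschitz constants $L_k$ of $\phi_k$ satisfy
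\begin{equation}\label{Lk}
\log L_{k+1}\leq\log L_k+2N^{-1}\norm{\nabla v_k}_{L^\infty}.
\end{equation}

\begin{lemma}\label{limit}
Suppose that for all large $N$ the scheme \eqref{scheme} can be carried out with $\norm{\nabla v_k}_{L^\infty}\leq\Lambda$, where $\Lambda$ is independent of $k$ and $N$. Then a subsequence of the final maps $\phi_N$ converges uniformly to an $e^{2\Lambda}$-bi-Lipschitz homeomorphism $\phi$ of $\RR^n$ which is the identity outside $\Omega$ and satisfies
$$\det\nabla\phi=e^{u-c}\ \text{ a.e. in }\Omega,\qquad e^c=\frac1{|\Omega|}\int_\Omega e^u\,dx.$$
\end{lemma}

\begin{proof}
By \eqref{Lk}, $L_k\leq e^{2\Lambda}$. The chain rule holds almost everywhere for bi-Lipschitz maps, so
\begin{equation}\label{chain}
\nabla\phi_{k+1}=\big(I+N^{-1}(\nabla v_k)\circ\phi_k\big)\nabla\phi_k.
\end{equation}
Since $\log\det(I+X)={\rm tr}\,X+O(|X|^2)$ for $|X|\leq1/2$, we obtain
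$$\log\det\nabla\phi_N=u-\frac1N\sum_{k<N}c_k+O(\Lambda^2/N)\quad\text{in }L^\infty(\Omega).$$
As $|c_k|\leq\norm{u}_{L^\infty}$, we may pass to a subsequence along which the averages of the $c_k$ converge to a number $c$, and $\phi_N$ and $\phi_N^{-1}$ converge uniformly. Jacobians are weak-$*$ continuous along bounded sequences in $W^{1,\infty}$, and so the limit satisfies $\det\nabla\phi=e^{u-c}$ in $\Omega$. The value of $c$ follows from $\phi(\Omega)=\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u=\log f$ and choose the fields $v_k$ in \eqref{scheme} by Proposition \ref{domain}. The function $u\circ\phi_k^{-1}-c_k$ is bounded by $2a$, and by Lemma \ref{elem}(iii) its seminorm is at most $L_k^4b$. Hence
$$\norm{\nabla v_k}_{L^\infty}\leq C_0\,aX_k,\qquad\text{where}\quad X_k=\log(2+b/a)+\log L_k.$$
Put $\Lambda=C_0e^{2C_0a}\LL(a,b)$ and let $N\geq2\Lambda$. By \eqref{Lk} and induction on $k$,
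$$X_k\leq(1+2C_0a/N)^kX_0\leq e^{2C_0a}X_0\qquad\text{and}\qquad\norm{\nabla v_k}_{L^\infty}\leq\Lambda\leq N/2.$$
Thus Lemma \ref{limit} applies, and $c=0$ because $f$ is admissible. This gives a solution of \eqref{Jac} with $\log L\leq2\Lambda$.

Now let $\partial\Omega$ be $C^1$ and $f\in C(\overline\Omega)$. Since $L_k\leq e^{2\Lambda}$, the functions $u\circ\phi_k^{-1}-c_k$ have a common modulus of continuity and uniformly bounded seminorms. By Proposition \ref{domain} we may choose the $v_k$ so that their gradients have a modulus $\varpi$ on $\Omega$ which is independent of $k$ and $N$. From \eqref{chain} we get
$$|\nabla\phi_N(x)-\nabla\phi_N(y)|\les e^{\Lambda}\varpi(e^{2\Lambda}|x-y|),\qquad x,y\in\Omega.$$
By the Arzel\`a--Ascoli theorem, $\phi\in C^1(\overline\Omega)$. Its Jacobian is bounded below, so $\phi^{-1}\in C^1(\overline\Omega)$ as well.
\end{proof}

\section{Second Derivatives of Solutions}\label{sec5}

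This section contains the proof of Theorem \ref{second}, and $\partial\Omega$ is now smooth. The shears in Lemma \ref{key} give no control of second derivatives. In their place we use the following approximation theorem of Bourgain and Brezis \cite{BB2}; see also \cite{BRWY}. Here $\dot W^{1,n}$ consists of the locally integrable functions on $\RR^n$ with gradient in $L^n$, and $\nabla'$ is the gradient along the hyperplane orthogonal to a given unit vector $\nu$.

\begin{theorem}\label{BB}
For every $\delta>0$ there is $C_\delta$ with the following property. For each $c\in\dot W^{1,n}$ there is $F\in L^\infty\cap\dot W^{1,n}$ such that
$$\norm{F}_{L^\infty}+\norm{\nabla F}_{L^n}\leq C_\delta\norm{\nabla c}_{L^n},\qquad\norm{\nabla'(c-F)}_{L^n}\leq\delta\norm{\nabla c}_{L^n}.$$
\end{theorem}

\begin{lemma}\label{ball2}
Let $B$ be a ball and let $g\in W^{1,n}_0(B)\cap L^\infty$ have zero integral. Then \eqref{div} has a solution $v\in W_0^{2,n}(2B)$ with
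$$\norm{\nabla^\circ v}_{L^\infty}+\norm{\nabla^2v}_{L^n}\les\norm{\nabla g}_{L^n}.$$
\end{lemma}

\begin{proof}
We may take $B=B_1$. Bogovski\u{\i}'s formula \cite[Section III.3]{Ga} gives $v^0\in W_0^{2,n}(B_1)$ with $\dv v^0=g$ and $\norm{v^0}_{W^{2,n}}\les\norm{\nabla g}_{L^n}$.

Consider any trace-free field $M=\sum_ic_i\,\xi_i\otimes\nu_i$ in $\dot W^{1,n}$. Apply Theorem \ref{BB} to $c_i$, with $\nu=\nu_i$, to obtain $F_i$. By the $L^n$ bound for the Riesz transforms there is $\Theta_i\in W^{3,n}_{\rm loc}(\RR^n)$ such that
$$\Delta\Theta_i=c_i-F_i,\qquad\norm{\nabla^2\partial_e\Theta_i}_{L^n}\les\norm{\partial_e(c_i-F_i)}_{L^n}\quad\text{for all }e\in\RR^n.$$
Then
$$M=\sum_iF_i\,\xi_i\otimes\nu_i+\sum_i\nabla S_i\Theta_i+M',$$
where $M'=\sum_i(\Delta\Theta_i\,\xi_i\otimes\nu_i-\nabla S_i\Theta_i)$ is trace free. By \eqref{shear}, the derivative $\partial_{\nu_i}^2\Theta_i$ cancels in the $i$-th term of $M'$. Every derivative that remains involves a direction orthogonal to $\nu_i$. Hence $\norm{\nabla M'}_{L^n}\leq C(n)\delta\norm{\nabla M}_{L^n}$, and we fix $\delta$ so that $C(n)\delta\leq1/2$.

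We start from $M=\nabla^\circ v^0$, repeat this step with $M'$ in place of $M$, and sum the resulting series, the potentials being summed modulo polynomials of degree at most two. This produces a matrix field $F$, functions which we again call $\Theta_i$, and a constant matrix $Q$ such that
\begin{equation}\label{decomp}
\begin{gathered}
\nabla^\circ v^0-\sum_i\nabla S_i\Theta_i=F+Q,\\
\norm{F}_{L^\infty}+\sum_i\norm{\nabla^3\Theta_i}_{L^n}\les\norm{\nabla g}_{L^n}.
\end{gathered}
\end{equation}
By Poincar\'e's inequality we can normalize the polynomials so that $\norm{\Theta_i}_{W^{3,n}(B_2)}\les\norm{\nabla g}_{L^n}$. The same bound then holds for $\norm{\Theta_i}_{C^1(\overline B_2)}$ and, on averaging \eqref{decomp} over $B_2$, for $|Q|$. Take $\zeta\in C_0^\infty(B_2)$ equal to one on $B_1$ and set
$$v=v^0-\sum_iS_i(\zeta\Theta_i).$$
Then $\dv v=g$ and $\nabla^\circ v=\zeta(F+Q)+\sum_iO(|\Theta_i|+|\nabla\Theta_i|)$ in $B_2$. Both estimates follow.
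\end{proof}

\begin{proposition}\label{domain2}
Let $g\in W^{1,n}(\Omega)\cap L^\infty$ have zero integral. Then there is $v\in\Lip_0(\Omega)$ with $\dv v=g$ in $\Omega$ and
$$\norm{\nabla v}_{L^\infty}+\norm{\nabla^2v}_{L^n(\Omega)}\leq C_2\big(\norm{g}_{L^\infty}+\norm{\nabla g}_{L^n}\big),\qquad C_2=C_2(\Omega).$$
\end{proposition}

\begin{proof}
Assume that $\norm{g}_{L^\infty}+\norm{\nabla g}_{L^n}=1$. Let $\varrho\in C^\infty(\overline\Omega)$ coincide with $d$ near $\partial\Omega$, and let $\tilde g=\sum_j\chi_jg_{B^j}$, where $g_{B^j}$ is the mean of $g$ over $B^j$. Clearly $|\tilde g|+d|\nabla\tilde g|\les1$. Poincar\'e's inequality on the balls $4B^j$ gives
$$\norm{(g-\tilde g)/d}_{L^n}+\norm{\nabla\tilde g}_{L^n}+\norm{d\,\nabla^2\tilde g}_{L^n}\les1.$$
Hence $Y=\tilde g\varrho\nabla\varrho$, extended by zero, belongs to $\Lip_0(\Omega)$, and $\norm{\nabla Y}_{L^\infty}+\norm{\nabla^2Y}_{L^n(\Omega)}\les1$. The function
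$$h=g-\dv Y=(g-\tilde g)+\tilde g\,(1-|\nabla\varrho|^2-\varrho\Delta\varrho)-\varrho\nabla\varrho\cdot\nabla\tilde g$$
has zero integral and satisfies $\norm{h}_{L^\infty}+\norm{\nabla h}_{L^n}+\norm{h/d}_{L^n}\les1$.

Decompose $h$ by Lemma \ref{whitney}, and let $H$ be the Hardy--Littlewood maximal function of ${\bf1}_\Omega h/d$. Since $d\les r_j$ on $\Omega\cap KB^j$,
$$r_j^{-n}\int_{\Omega\cap KB^j}|h|\,dx\les r_j\inf_{B^j}H\les\norm{H}_{L^n(B^j)}.$$
It follows that $|h_j|\les1$ and $\norm{\nabla h_j}_{L^n}\les\norm{\nabla h}_{L^n(B^j)}+\norm{H}_{L^n(B^j)}$. By the maximal theorem, $\sum_j\norm{\nabla h_j}_{L^n}^n\les1$. Let $v_j$ be given by Lemma \ref{ball2} for $h_j$ and the ball $4B^j$. By bounded overlap, $v=Y+\sum_jv_j$ is the desired field.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
The conditions are necessary because $W^{1,n}\cap L^\infty$ is an algebra. Conversely, let $f\in W^{1,n}(\Omega)$ be admissible with $|\log f|\leq a$, and put $\Lambda=C_2(4a+1)$. By extension, truncation and mollification we can write
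$$\log f=u+u',\qquad u'\in C^\infty(\overline\Omega),\qquad|u|\leq2a,\qquad\norm{\nabla u}_{L^n}\leq e^{-4\Lambda}.$$
We run the scheme \eqref{scheme} for $u$ with $N\geq2\Lambda$, choosing $v_k$ by Proposition \ref{domain2}. As long as $L_k\leq e^{2\Lambda}$ we have
$$\norm{\nabla(u\circ\phi_k^{-1})}_{L^n}\leq L_k^2\norm{\nabla u}_{L^n}\leq1,$$
and therefore $\norm{\nabla v_k}_{L^\infty}+\norm{\nabla^2v_k}_{L^n(\Omega)}\leq\Lambda$. By \eqref{Lk} and induction, this holds for all $k<N$. Differentiating \eqref{chain}, we obtain
$$\norm{\nabla^2\phi_{k+1}}_{L^n(\Omega)}\leq(1+\Lambda/N)\norm{\nabla^2\phi_k}_{L^n(\Omega)}+C\Lambda e^{6\Lambda}/N.$$
Thus the maps $\phi_N$ are bounded in $W^{2,n}(\Omega)$. Lemma \ref{limit} gives a bi-Lipschitz map $\psi\in W^{2,n}(\Omega)$ which fixes $\partial\Omega$ and has Jacobian $e^{u-c}$.

The density $f'=e^{u'+c}\circ\psi^{-1}$ is Lipschitz and positive, and $\int_\Omega f'=\int_\Omega f=|\Omega|$. Fix $n<p<\infty$. By Ye's theorem \cite{Ye}, every admissible density in $W^{1,p}(\Omega)$ is the Jacobian of a diffeomorphism of $\overline\Omega$ of class $W^{2,p}$ which fixes $\partial\Omega$. Let $\psi'$ be such a map for $f'$. Then $\phi=\psi'\circ\psi$ is bi-Lipschitz, belongs to $W^{2,n}(\Omega)$, and solves \eqref{Jac}.
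\end{proof}

\section{Non-existence of Lipschitz Solutions}\label{sec6}

It remains to prove Theorem \ref{counter}. As in \cite{BK, Mc}, we use the fact that a Jacobian which oscillates along a segment forces extra stretching nearby. To keep the density in $\NN^{q,1}$, we give each segment its own scale of oscillation.

Fix $L\geq1$ and $0<c<1$. For a segment $I=[p,p+le_1]$ and a map $\phi$, put $w(I)=(\phi(p+le_1)-\phi(p))/l$. Given an even integer $N$, let $t=l/N$ and
$$D_m=B(p+mte_1,t/4),\qquad0\leq m<N.$$
We say that a function {\it alternates} on $(I,N)$ if, for each even $m$, its mean over $D_m$ exceeds its mean over $D_{m+1}$ by at least $c/2$.

\begin{lemma}\label{stretch}
There are a finite set $Z\subset\overline B_{1/4}$ and numbers $\gamma,N_0>0$, depending only on $n$, $L$, $c$, with the following property. Let $N\geq N_0$, let $\phi$ be $L$-Lipschitz in the $t$-neighborhood of $I$, and let $\det\nabla\phi$ alternate on $(I,N)$. Then one of the segments
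$$I_{z,m}=p+tz+[mte_1,(m+1)te_1],\qquad z\in Z,\quad0\leq m<N,$$
satisfies $|w(I_{z,m})|^2\geq|w(I)|^2+\gamma$.
\end{lemma}

\begin{proof}
We may assume that $p=0$ and $t=1$. Write $w=w(I)$ and $\psi=\phi(\cdot+e_1)-w$. Replacing the components of $\phi$ by those of $\psi$ one at a time and using Stokes' theorem, we find for even $m$ that
$$\frac c2\leq\frac1{|D_m|}\int_{D_m}(\det\nabla\phi-\det\nabla\psi)\,dx\leq C(n)L^{n-1}\max_{\overline D_m}|\phi-\psi|.$$
Let $\kappa=c/(4C(n)L^{n-1})$ and let $Z$ be a finite $\kappa/(2L)$-net of $\overline B_{1/4}$. Since $\phi-\psi$ is $2L$-Lipschitz, for every even $m$ there is $z\in Z$ with $|w(I_{z,m})-w|\geq\kappa$. On the other hand, for each $z$ the average of $w(I_{z,m})$ over $m$ equals $(\phi(z+Ne_1)-\phi(z))/N$, which is within $L/(2N)$ of $w$. Expanding the square around $w$, we get
$$\frac1{N\,\#Z}\sum_{z,m}|w(I_{z,m})|^2\geq|w|^2-\frac{L^2}N+\frac{\kappa^2}{2\,\#Z}.$$
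The lemma follows with $\gamma=\kappa^2/(4\,\#Z)$ and $N_0=L^2/\gamma$.
\end{proof}

\begin{proposition}\label{block}
There is $g\in C_0^\infty(B_2)$ with $0\leq g\leq c$ such that no $L$-Lipschitz map on $B_2$ has Jacobian $1+g$, and
$$[g]_{q,1}\leq C(n,q)\,c,\qquad\norm{\nabla g}_{\mathcal M^p}\leq C(n,p)\,c$$
for all $q>n-1$ and $1\leq p<n-1$.
\end{proposition}

\begin{proof}
Fix an integer $G>L^2/\gamma$. We start with $g=0$ and with $[0,e_1]$ as the only segment of generation zero. We treat the segments of generations less than $G$ one at a time, in order of generation.

At the $i$-th step we take the next segment $I$, of length $l$, choose an even $N\geq N_0$, and put $t_i=l/N$. The segments $I_{z,m}$ join the next generation. Let $\zeta_m\in C_0^\infty(2D_m)$ satisfy $0\leq\zeta_m\leq1$, $\zeta_m=1$ on $D_m$, and $|\nabla\zeta_m|\les1/t_i$. We add to the current $g$ the function
$$g_i=\sum_{m\text{ even}}\zeta_m\,(c-g)-\sum_{m\text{ odd}}\zeta_m\,g.$$
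The new $g$ still takes values in $[0,c]$. It equals $c$ on the even balls $D_m$ and vanishes on the odd ones. The support of $g_i$ has measure at most $Clt_i^{n-1}$. By taking $N$ large we can therefore arrange that
\begin{itemize}
\item[(a)] $t_1\leq1/4$, and $t_i\leq t_{i-1}/2$ for $i\geq2$;
\item[(b)] $|g_i|+t_i|\nabla g_i|\leq C(n)\,c$;
\item[(c)] $|{\rm supp}\,g_i|\leq2^{-i-2}|D|$ for every ball $D=D_m$ of an earlier step.
\end{itemize}

The process ends after finitely many steps, and by (a) it takes place inside $B_2$. By (c), the later steps change $g$ on at most one eighth of each ball $D_m$. Hence the final density $1+g$ alternates on every pair $(I,N)$ that was used. If it were the Jacobian of an $L$-Lipschitz map, then $G$ applications of Lemma \ref{stretch} would give a segment with $|w|^2\geq G\gamma>L^2$. This is impossible.

Each $g_i$ is supported within distance $t_i$ of a line. For a ball $B$ of radius $r$ and for $t\leq r$, it follows from (b) that
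\begin{align*}
\iint\limits_{\substack{x,y\in B\\|x-y|<t}}|g_i(x)-g_i(y)|^q\,dxdy&\les c^q\,r\,t_i^{n-1}t^n\min\{1,t/t_i\}^q\\
&=c^q\,r\,t^{2n-1}\min\{(t_i/t)^{n-1},(t/t_i)^{q-n+1}\},
\end{align*}
and
$$\int_B|\nabla g_i|^p\,dx\les c^p\,r^{n-p}\min\{(r/t_i)^p,(t_i/r)^{n-1-p}\}.$$
We take roots and sum over $i$. By (a), both sums are dominated by geometric series, uniformly in $r$ and $t$. This gives the stated bounds for $g=\sum_ig_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
For $k\geq1$ let $g^k$ be given by Proposition \ref{block} with $L=k$ and $c=2^{-k}$. Put $A_k=32+\norm{g^k}_{C^{n+1}}$, $\rho_k=A_k^{-k}$, and $y_k=2^{-k}e_1$. The balls $B(y_k,2\rho_k)$ are disjoint and converge to the origin, so
$$f(x)=1+\sum_{k\geq1}g^k\big((x-y_k)/\rho_k\big)$$
is continuous and takes values in $[1,2]$. If $\sigma p<n$, the $W^{\sigma,p}$ norm of the $k$-th term is at most $CA_k\rho_k^{n/p-\sigma}$. These numbers are summable, which proves (iii). Properties (i) and (ii) follow from Proposition \ref{block} by dilation invariance.

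Finally, suppose that $\phi$ is Lipschitz near the origin and has Jacobian $f$ there. For large $k$, the map $x\mapsto\rho_k^{-1}\phi(y_k+\rho_kx)$ is $k$-Lipschitz on $B_2$ and has Jacobian $1+g^k$. This contradicts the choice of $g^k$.
\end{proof}

\end{document}
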